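\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the Kim--Vu sandwich conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim and Vu conjectured in 2004 that, for $d=\omega(\log n)$, the random $d$-regular graph can be coupled with two binomial random graphs of density $(1+o(1))d/n$ so that, with high probability, it contains one and lies inside the other. Behague, Il'kovi\v{c} and Montgomery proved this in 2025 by controlling an edge deletion process through precise counts of alternating paths of logarithmic length. We give a short, self-contained proof of their theorem in full. It needs neither the process nor any long paths: we add a few random edges to the regular graph, and compare the result directly with a binomial random graph by means of an entropy estimate and a local switching.
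\end{abstract}

\section{Introduction}\label{sec:intro}

Two of the basic models of a random graph on $[n]=\{1,\dots,n\}$ are the binomial random graph $G(n,p)$, in which each pair is an edge independently with probability $p$, and the random regular graph $G_d(n)$, which is uniform among the $d$-regular graphs on $[n]$. (We always assume that $d\leq n-1$ and that $dn$ is even.) The first model is much the easier to work with. Once $d$ is large compared to $\log n$, all the degrees in $G(n,d/n)$ are likely to be close to $d$, and one expects the two models to behave alike. The \emph{sandwich conjecture} of Kim and Vu~\cite{KV} makes this precise. It asserts that, if $d=\omega(\log n)$, then $G_d(n)$ can be coupled so as to lie, with high probability, between two binomial random graphs of density $(1+o(1))d/n$.

The lower containment was established by Kim and Vu~\cite{KV} for $\log n\ll d\ll n^{1/3}/\log^2n$, and by Dudek, Frieze, Ruci\'nski and \v{S}ileikis~\cite{DFRS} for $\log n\ll d\ll n$. The upper containment took longer. Gao, Isaev and McKay~\cite{GIM1} obtained both for $\min\{d,n-d\}\gg n/\sqrt{\log n}$. This bound was lowered to $(n\log n)^{3/4}$ by Klimo\v{s}ov\'a, Reiher, Ruci\'nski and \v{S}ileikis~\cite{KRRS}, and then to $\log^4n$ by Gao, Isaev and McKay~\cite{GIM2}. Finally, Behague, Il'kovi\v{c} and Montgomery~\cite{BIM} settled the conjecture with the following theorem, from which it follows on letting $\eps$ tend to $0$ slowly.

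\begin{theorem}[Behague, Il'kovi\v{c} and Montgomery]\label{thm:sandwich}
For every $\eps>0$ there is a $C>0$ with the following property. If $d=d(n)\geq C\log n$, then there are $p_*,p^*\in[(1-\eps)d/n,(1+\eps)d/n]$ for which $G_*\sim G(n,p_*)$, $G\sim G_d(n)$ and $G^*\sim G(n,p^*)$ can be coupled so that $\P(G_*\subset G\subset G^*)=1-o(1)$.
\end{theorem}

The proof in~\cite{BIM}, which is the only one we know of, follows a process from~\cite{GIM1} that deletes edges from the complete graph until a $d$-regular graph remains. At nearly every step, it is shown that all the surviving edges lie in almost the same number of $d$-regular subgraphs. For this one needs asymptotically exact upper and lower bounds on the number of alternating paths of logarithmic length between any two vertices. These rest in turn on sharp expansion estimates for two random graphs, and are replaced by polynomial concentration when the graphs are denser.

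In this paper we give a much shorter proof of Theorem~\ref{thm:sandwich}, which uses none of these ingredients. There are two main changes. First, we show that the coupling follows from a one-sided estimate for a single random graph, and that this estimate need only hold with probability $1-o(1)$. Second, with so little required, a soft entropy calculation can take the place of the path counting. The proof covers the whole range of $d$, quotes only textbook probabilistic inequalities, and gives $C=10^4\eps^{-3}$ for $\eps\leq 1/10$. It does not recover the two-sided estimate for edge probabilities in~\cite[Theorem~2.4]{BIM}, and its failure probability tends to $0$ only slowly.

The next section describes the argument and what it takes from earlier work.

\section{Preliminaries and proof discussion}\label{sec:prelim}

\subsection{Notation}

Graphs have vertex set $[n]$ unless we say otherwise, and are identified with their edge sets, so that $|F|$ is the number of edges of $F$. We write $W^{(2)}$ for the set of pairs from $W$, and $F[W]$ for the subgraph induced on $W$. The neighbourhood and degree of $v$ in $F$ are $N_F(v)$ and $d_F(v)$, and $e_F(U,V)$ counts the ordered pairs $(u,v)\in U\times V$ with $uv\in F$. The set of $d$-regular spanning subgraphs of $F$ is $\cK_d(F)$. If $H$ is a graph on $W$ and $\bb\in\mathbb{Z}^W$, then $Z(H,\bb)$ is the number of spanning subgraphs of $H$ with degree sequence $\bb$. The unit vector at a vertex $y$ is $\one_y$.

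Logarithms have base $\mathrm{e}$. Asymptotic notation refers to $n\to\infty$ with $\eps$ fixed, and we take $n$ to be large. An event holds \emph{with high probability} if its probability tends to $1$.

\subsection{Proof discussion}\label{sec:discussion}

\subsubsection{The coupling}

Instead of the regular graph itself, we embed the following noisy version of it in a binomial random graph.

\begin{defn}\label{defn:model}
For $0<q<1$, we write $(K,F)\sim M(n,d,q)$ if $F=K\cup X$, where $K\sim G_d(n)$ and $X\sim G(n,q)$ are independent.
\end{defn}

This is essentially the graph seen at one step of the deletion process in~\cite{BIM,GIM1,GIM2}. The probability that $F=F_0$ is proportional to $|\cK_d(F_0)|\,(q/(1-q))^{|F_0|}$. If deleting an edge from a graph always spared a fixed proportion of its $d$-regular subgraphs, then we would have an upper bound on the conditional probability of each edge of $F$. The classical criterion for domination by a product measure (see~\cite{Holley,LSS}) would then place $F$ inside a binomial random graph. Of course, some deletions spare nothing, but we will see that it is enough to control the typical pairs $(K,F)$. The idea of working only with typical pairs is taken from~\cite{BIM}.

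\begin{defn}\label{defn:light}
Let $\cP$ be a set of pairs $(K,F)$ with $K\in\cK_d(F)$. We call $\cP$ \emph{$(d,\gamma)$-light} if, for every graph $F$ and every $e\in F$,
\[
|\{K:(K,F)\in\cP\text{ and }e\in K\}|\leq\gamma\,|\cK_d(F-e)|.
\]
\end{defn}

\begin{lemma}\label{lem:coupling}
Let $0<\eps,q<1$ and $\gamma\geq0$. Let $\cP$ be $(d,\gamma)$-light, let $(K,F)\sim M(n,d,q)$, and set
\[
\lambda=\frac{(1+\gamma)q}{(1-\eps)(1-q)}.
\]
Then $(K,F)$ can be coupled with $G^*\sim G\big(n,\frac{\lambda}{1+\lambda}\big)$ so that $\P(F\not\subset G^*)\leq\P((K,F)\notin\cP)/\eps$.
\end{lemma}

We apply this lemma twice. The first of the next two results gives the upper part of the sandwich when $d=o(n)$, which is the crux. The second concerns the complement of $G_d(n)$. It gives the lower part for every $d$, and hence also the upper part when $d$ is linear in $n$.

\begin{theorem}\label{thm:upper}
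Let $0<\eps\leq1/100$, $d\geq10\eps^{-3}\log n$ and $d=o(n)$. Set $\gamma=(1+6\eps)/\eps$. Then there is a $(d,\gamma)$-light set which, with high probability, contains $(K,F)\sim M(n,d,\eps d/n)$.
\end{theorem}

\begin{lemma}\label{lem:lower}
Let $0<\eps\leq1/100$, $d\geq10\eps^{-3}\log n$ and $d/n\to\alpha\in[0,1]$. Set $D=n-1-d$ and $\gamma=1+(1+6\eps)D/(\eps d)$. Then there is a $(D,\gamma)$-light set which, with high probability, contains $(K,F)\sim M(n,D,\eps)$.
\end{lemma}

\subsubsection{Switching methods}

Lemma~\ref{lem:lower} is a routine application of McKay's switching method~\cite{McKay}, using cycles of length $6$ as in~\cite{MW}. For Theorem~\ref{thm:upper}, the graph $F$ may be so sparse that most edges lie in no short cycle, and we proceed as follows.

To remove an edge $uv$ from $K$, replace it with two edges $uy,vz\in F\setminus K$. There are about $\eps^2d^2$ ways to do this and at most $d^2$ ways to undo it, but $y$ and $z$ now have one edge too many. We do not look for an alternating path that repairs this. Instead, we erase all the edges of $K$ inside a large set $W$ that avoids $u$ and $v$, and count all the ways to fill $W$ in again. If $K[W]$ has degree sequence $\bb$, then the replacement multiplies the number of ways by
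\begin{equation}\label{eq:ratio}
\frac{Z(F[W],\bb-\one_y-\one_z)}{Z(F[W],\bb)}.
\end{equation}

For $yz\notin F$, this ratio has another meaning: it gives the odds that $yz$ would be used in a random filling of $W$ if it were added to $F$. As $K$ has about $1/\eps$ times as many edges as $F\setminus K$, we expect these odds to be about $1/\eps$. An entropy estimate confirms this for almost all pairs $yz$, using only that $G(n,d/(n-1))$ is $d$-regular with probability $\exp(-o(dn))$. Moreover, \eqref{eq:ratio} does not depend on the edges of $X$ at $u$ and $v$. These edges therefore sample the pairs $yz$ at random, and it follows that, for \emph{every} edge $uv$, most of the replacements have ratio about $1/\eps$. Double counting then gives $\gamma\approx d^2/(\eps^2d^2\cdot\eps^{-1})=1/\eps$.

The strategy of using entropy to control most edges, and then the unexposed edges at a vertex to control all of them, goes back to the work of Johansson, Kahn and Vu~\cite{JKV} and Kahn~\cite{Kahn} on perfect matchings in random hypergraphs.

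\subsubsection{Paper outline}

After collecting some tools, we prove Lemma~\ref{lem:coupling} in Section~\ref{sec:coupling} and deduce Theorem~\ref{thm:sandwich} from the three results above. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}, and Lemma~\ref{lem:lower} in Section~\ref{sec:lower}.

\subsection{Concentration inequalities}

We use the following standard facts (see~\cite{Hoeffding,JLR,McDiarmid} for the first three).

\begin{itemize}
\item \emph{Chernoff's bound.} If $Y$ is binomial with mean $\mu$ and $0<\eps<1$, then $\P(|Y-\mu|\geq\eps\mu)\leq2\exp(-\eps^2\mu/3)$.
\item \emph{Hoeffding's lemma.} If $Y$ takes values in $[0,1]$ and $t\in\mathbb{R}$, then $\E\exp(t(Y-\E Y))\leq\exp(t^2/8)$.
\item \emph{McDiarmid's inequality.} If $Y$ is a function of finitely many independent random variables, and changing the $i$th changes $Y$ by at most $c_i$, then $\P(|Y-\E Y|\geq t)\leq2\exp(-2t^2/\sum_ic_i^2)$ for $t>0$.
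\item \emph{Doob's inequality.} If $M_0,\dots,M_N$ is a non-negative martingale, then $\P(\max_iM_i\geq t)\leq\E M_0/t$ for $t>0$.
\end{itemize}

\subsection{The probability that a binomial random graph is regular}

Conditioned on being $d$-regular, $G(n,p)$ has the distribution of $G_d(n)$. Lower bounds on the probability of this event were used to study $G_d(n)$ in~\cite{KSVW} and in~\cite[Section~8]{BIM}. The crude bound below follows from a folklore balancing argument.

\begin{lemma}\label{lem:regular}
If $d\geq10$, then $G(n,d/(n-1))$ is $d$-regular with probability at least $d^{-2n}$.
\end{lemma}

\begin{proof}
Let $\bb$ be a degree sequence with $b_u\geq b_v+2$. We first show that $\bb-\one_u+\one_v$ is realised by at least as many graphs as $\bb$. Call two graphs equivalent if they differ only in which of $u$ and $v$ is joined to each of those vertices outside $\{u,v\}$ that have exactly one neighbour in $\{u,v\}$. Consider a class with $s$ such vertices in which $\bb$ is realised. It contains $\binom st$ graphs with degree sequence $\bb$, where $t-(s-t)=b_u-b_v\geq2$, and $\binom s{t-1}\geq\binom st$ graphs with degree sequence $\bb-\one_u+\one_v$.

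Repeating this step, we see that the constant sequence is the most common of the degree sequences with sum $dn$. There are at most $\binom{dn+n}{n}\leq(\mathrm{e}(d+1))^n$ such sequences. The most likely number of edges in $G(n,d/(n-1))$ is $dn/2$, so this number occurs with probability at least $n^{-2}$. The required probability is therefore at least $n^{-2}(\mathrm{e}(d+1))^{-n}\geq d^{-2n}$.
\end{proof}

\section{The coupling}\label{sec:coupling}

\subsection{Proof of Lemma~\ref{lem:coupling}}

\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
Let $\cE$ be the event that $(K,F)\in\cP$. Each pair $(K_0,F_0)$ with $K_0\in\cK_d(F_0)$ occurs with probability proportional to $(q/(1-q))^{|F_0|}$. Given a graph $F_0$ and an edge $e\in F_0$, at most $(1+\gamma)|\cK_d(F_0-e)|$ graphs $K_0$ satisfy $(K_0,F_0)\in\cP$, as $\cP$ is $(d,\gamma)$-light. Hence
\begin{equation}\label{eq:onestep}
\P(F=F_0\text{ and }\cE)\leq\frac{(1+\gamma)q}{1-q}\cdot\P(F=F_0-e)=(1-\eps)\lambda\cdot\P(F=F_0-e).
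\end{equation}

List the pairs in $[n]^{(2)}$ as $e_1,\dots,e_N$, and let
\[
J_i=F\cap\{e_1,\dots,e_i\},\qquad p_i=\P(e_i\in F\mid J_{i-1}),\qquad M_i=\P(\cE\text{ fails}\mid J_i).
\]
For any possible value $J$ of $J_{i-1}$, sum \eqref{eq:onestep}, with $e=e_i$, over all $F_0$ with $F_0\cap\{e_1,\dots,e_i\}=J+e_i$. This gives $\P(J_i=J+e_i\text{ and }\cE)\leq(1-\eps)\lambda\cdot\P(J_i=J)$. Dividing by $\P(J_{i-1}=J)$, we find that
\[
p_i(1-M_i)\leq(1-\eps)\lambda(1-p_i)\qquad\text{whenever }e_i\in F.
\]
In particular, if $e_i\in F$ and $M_i\leq\eps$, then $p_i\leq\lambda/(1+\lambda)$.

Now let $x_1,\dots,x_N$ be independent and uniform on $[0,1]$. Generate $F$ one pair at a time, including $e_i$ if $x_i\leq p_i$, and then choose $K$ uniformly from $\cK_d(F)$. This gives $(K,F)\sim M(n,d,q)$. Let $G^*=\{e_i:x_i\leq\lambda/(1+\lambda)\}$. We have shown that $F\subset G^*$ unless $M_i>\eps$ for some $i$. By Doob's inequality, this has probability at most $\P(\cE\text{ fails})/\eps$.
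\end{proof}

\subsection{Deduction of Theorem~\ref{thm:sandwich}}

\begin{proof}[Proof of Theorem~\ref{thm:sandwich}]
Rescaling $\eps$, it suffices to take $0<\eps\leq1/100$ and $d\geq10\eps^{-3}\log n$, and to find the coupling for
\[
p_*=(1-10\eps)d/n\qquad\text{and}\qquad p^*=\min\{1,(1+10\eps)d/n\}.
\]
We must show that the maximum of $\P(G_*\subset G\subset G^*)$ over all couplings tends to $1$. Passing to a subsequence, we may assume that $d/n\to\alpha\in[0,1]$. We may construct $(G_*,G)$ and $(G,G^*)$ separately, since we can then sample $G_*$ and $G^*$ independently given $G$. By the monotonicity of $G(n,p)$ in $p$, we may also use any density at least $p_*$ for the former, and any density at most $p^*$ for the latter. Let $D=n-1-d$.

\smallskip\noindent\textbf{The lower part.}
By Lemmas~\ref{lem:lower} and~\ref{lem:coupling}, we can couple $G_D(n)$ to lie inside $G(n,\lambda/(1+\lambda))$ with high probability, where
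\[
1+\lambda=1+\frac{2\eps+(1+6\eps)D/d}{(1-\eps)^2}\leq(1+10\eps)\Big(1+\frac Dd\Big)\leq(1+10\eps)\frac nd.
\]
Taking complements places $G(n,1/(1+\lambda))$ inside $G_d(n)$, and $1/(1+\lambda)\geq p_*$.

\smallskip\noindent\textbf{The upper part.}
If $\alpha=0$, then Theorem~\ref{thm:upper} and Lemma~\ref{lem:coupling} place $G_d(n)$ inside $G(n,\lambda/(1+\lambda))$ with high probability, where
\[
\lambda\leq\frac{1+7\eps}{(1-\eps)^2}\cdot\frac dn\leq p^*.
\]
If $0<\alpha<1$, then $D$ is linear in $n$, so the lower part applies with $D$ and $\eps\alpha/2$ in place of $d$ and $\eps$. Taking complements places $G_d(n)$, with high probability, inside a binomial random graph of density
\[
1-(1-5\eps\alpha)\frac Dn\leq\frac{d+1}{n}+5\eps\alpha\leq(1+10\eps)\frac dn.
\]
If $\alpha=1$, then $p^*=1$ and there is nothing to prove.
\end{proof}

\section{The upper part of the sandwich}\label{sec:upper}

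Throughout this section, $\eps$, $d$ and $\gamma$ are as in Theorem~\ref{thm:upper}, and $q=\eps d/n$. Partition $[n]$ into $\lceil7/\eps\rceil$ parts, each of size at most $\eps n/6$. For each $e\in[n]^{(2)}$, let $W_e$ be the union of the parts that contain neither vertex of $e$. Then $|W_e|\geq(1-\eps/3)n$, and there are only $O(1)$ different sets $W_e$.

\begin{defn}\label{defn:good}
Let $K\in\cK_d(F)$ and $W\subset[n]$, and let $\bb$ be the degree sequence of $K[W]$. A pair $yz\in W^{(2)}$ is \emph{$W$-good} if
\[
Z(F[W],\bb-\one_y-\one_z)\geq\frac{1-\eps}{\eps}\cdot Z(F[W],\bb),
\]
and is \emph{$W$-bad} otherwise.
\end{defn}

Let $\cP$ be the set of pairs $(K,F)$ with $K\in\cK_d(F)$ that have the following property.
\begin{enumerate}[label=\textbf{A}]
\item\label{prop:A} For each $uv\in K$, there are at least $(1-\eps)^4\eps^2d^2$ ordered pairs $(y,z)$ such that $uy,vz\in F\setminus K$ and $yz$ is $W_{uv}$-good.
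\end{enumerate}
We show that $\cP$ is light in Section~\ref{sec:switching}, that bad pairs are rare in Section~\ref{sec:entropy}, and that \ref{prop:A} is likely to hold in Section~\ref{sec:sampling}.

\subsection{Main switching argument}\label{sec:switching}

\begin{lemma}\label{lem:switching}
The set $\cP$ is $(d,\gamma)$-light.
\end{lemma}

\begin{proof}
Fix a graph $F$ and an edge $e=uv\in F$. Let $W=W_e$ and $H=F[W]$. Call a graph $A\subset F\setminus H$ a \emph{frame} if every vertex outside $W$ has degree $d$ in $A$, and give it the weight
\[
w(A)=Z\big(H,(d-d_A(x))_{x\in W}\big).
\]
This is the number of $K\in\cK_d(F)$ with $K\setminus H=A$. Thus the frames that avoid $e$ have total weight $|\cK_d(F-e)|$. Let $\cA=\{K\setminus H:(K,F)\in\cP\text{ and }e\in K\}$. It suffices to show that the frames in $\cA$ have total weight at most $\gamma|\cK_d(F-e)|$.

Let $A\in\cA$. By \ref{prop:A} and Definition~\ref{defn:good}, there are at least $(1-\eps)^4\eps^2d^2$ pairs $(y,z)\in W^2$ with $uy,vz\in F\setminus A$ for which the frame
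\[
A'=A-uv+uy+vz
\]
satisfies $w(A')\geq(1-\eps)w(A)/\eps$. Each such $A'$ avoids $e$. It arises from at most $d^2$ triples $(A,y,z)$, since $y\in N_{A'}(u)$ and $z\in N_{A'}(v)$, and these vertices together with $A'$ determine $A$. Summing over all the triples,
\[
(1-\eps)^4\eps^2d^2\cdot\frac{1-\eps}{\eps}\sum_{A\in\cA}w(A)\leq d^2\,|\cK_d(F-e)|.
\]
The lemma follows, as $(1-\eps)^{-5}\leq1+6\eps$.
\end{proof}

\subsection{Most pairs are good}\label{sec:entropy}

\begin{lemma}\label{lem:good}
Let $W\subset[n]$ and $(K,F)\sim M(n,d,q)$. The expected number of $W$-bad pairs is $o(n^2)$, uniformly in $W$.
\end{lemma}

\begin{proof}
Write $F=K\cup X$ as in Definition~\ref{defn:model}. Let $H=F[W]$ and $A=K\setminus W^{(2)}$, and note that $A$ determines the degree sequence $\bb$ of $K[W]$. Given $F$, the graph $K$ is uniform in $\cK_d(F)$. Hence, given $(H,A)$, the graph $K[W]$ is uniform among the $Z(H,\bb)$ subgraphs of $H$ with degree sequence $\bb$. Let $p=d/(n-1)$, and set
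\[
\pi=\frac{p}{p+(1-p)q}\geq\frac1{1+\eps}\qquad\text{and}\qquad\pi_e=\P(e\in K\mid H,A)\quad\text{for each }e\in H.
\]
The following claim is our entropy estimate. It is a form of Pinsker's inequality, and we prove it by the usual exponential moment calculation.

\begin{claim}\label{clm:entropy}
$\E\sum_{e\in H}(\pi_e-\pi)^2\leq n\log d$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:entropy}]
\renewcommand{\qedsymbol}{$\boxdot$}
Let $\Q$ be the distribution of $(K,X)$ when $K$ is drawn from $G(n,p)$ instead, so that $\P$ is $\Q$ conditioned on $K$ being $d$-regular. Keep $\pi_e$ as the function of $(H,A)$ defined above, setting $\pi_e=\pi$ for those values of $(H,A)$ that are impossible under $\P$. Let
\[
Y=\sum_{e\in H}\Big(4(\pi_e-\pi)(\one_{\{e\in K\}}-\pi)-2(\pi_e-\pi)^2\Big).
\]
Under $\Q$, given $(H,A)$, the edges of $H$ belong to $K$ independently, each with probability $\pi$. Hoeffding's lemma, with $t=4(\pi_e-\pi)$, therefore gives $\E_\Q\exp(Y)\leq1$. By Lemma~\ref{lem:regular}, $\E_\P\exp(Y)\leq d^{2n}$, and so $\E_\P Y\leq2n\log d$ by Jensen's inequality. Finally, $\E_\P(Y\mid H,A)=2\sum_{e\in H}(\pi_e-\pi)^2$, by the definition of $\pi_e$.
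\end{proof}

Call an edge $e\in H$ \emph{weak} if $\pi_e<1-\eps$. For a weak edge, $\pi-\pi_e>\eps^2/(1+\eps)\geq\eps^2/2$. By Claim~\ref{clm:entropy}, the expected number of weak edges is thus at most $4\eps^{-4}n\log d$.

Now fix $e=yz\in W^{(2)}$, and consider an outcome $(K,X)$ in which $e\notin F$ and $e$ is $W$-bad. The outcome $(K,X+e)$ is $q/(1-q)$ times as likely. It has the same $A$ and $\bb$, while $H$ becomes $H+e$, so in this new outcome
\[
\pi_e=\frac{Z(H,\bb-\one_y-\one_z)}{Z(H,\bb-\one_y-\one_z)+Z(H,\bb)}<1-\eps.
\]
Hence $q\cdot\P(e\notin F\text{ and }e\text{ is }W\text{-bad})\leq\P(e\text{ is a weak edge of }H)$. Summing over $e$, the expected number of $W$-bad pairs is at most
\[
\E|F|+\frac{4n\log d}{\eps^4q}\leq dn+\frac{4n^2\log d}{\eps^5d}.
\]
This is $o(n^2)$, since $d\to\infty$ and $d=o(n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:sampling}

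\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $(K,F)\sim M(n,d,q)$, with $F=K\cup X$. By Lemma~\ref{lem:switching}, we need only show that \ref{prop:A} holds with high probability. As there are $O(1)$ different sets $W_e$, we may fix one of them, say $W$, and consider only the edges $uv\in K$ with $W_{uv}=W$.

Reveal $K$ and $X[W]$, which together determine the $W$-bad pairs. By Lemma~\ref{lem:good} and Markov's inequality, with high probability there are at most $\eps^2n^2/18$ such pairs. Suppose that this is so. Let $R$ be the set of vertices of $W$ that lie in at most $\eps n/3$ of these pairs, so that $|W\setminus R|\leq\eps n/3$. For $u,v\notin W$ and $y\in R$, let
\[
S_u=R\setminus N_K(u)\qquad\text{and}\qquad T_{v,y}=\{z\in W\setminus(N_K(v)\cup\{y\}):yz\text{ is }W\text{-good}\}.
\]
Each of these sets has size at least $|W|-\eps n/3-d-1\geq(1-\eps)n$.

Now reveal the rest of $X$. Each of the variables $|N_X(u)\cap S_u|$ and $|N_X(v)\cap T_{v,y}|$ is binomial with mean at least $(1-\eps)\eps d$. By Chernoff's bound, it is less than $(1-\eps)^2\eps d$ with probability at most $2\exp(-(1-\eps)\eps^3d/3)\leq2n^{-3}$. There are at most $n+n^2$ of these variables, so with high probability all of them are at least $(1-\eps)^2\eps d$. In that case, for any $uv\in K$ with $W_{uv}=W$, choosing $y\in N_X(u)\cap S_u$ and then $z\in N_X(v)\cap T_{v,y}$ gives the $(1-\eps)^4\eps^2d^2$ pairs required by \ref{prop:A}.
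\end{proof}

\section{The lower part of the sandwich}\label{sec:lower}

It remains to prove Lemma~\ref{lem:lower}. As in~\cite[Section~10]{BIM}, we count short alternating cycles in three ranges of $d$.

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
We may assume that $D\geq1$, since otherwise $K$ has no edges and the lemma is trivial. Given a graph $F$ and $K\in\cK_D(F)$, a \emph{$K$-hexagon} is a cycle of length $6$ whose edges lie alternately in $K$ and in $F\setminus K$. If $S$ is a $K$-hexagon through an edge $e\in K$, then $K'=K\triangle S$ belongs to $\cK_D(F-e)$, and $S$ is also a $K'$-hexagon. For numbers $s,t>0$ to be chosen below, let $\cP$ be the set of pairs $(K,F)$ with $K\in\cK_D(F)$ such that the following hold for each $e\in K$.
\begin{enumerate}[label=\textbf{B\arabic*}]
\item\label{prop:B1} There are at least $s$ $K$-hexagons through $e$.
\item\label{prop:B2} If $S$ is one of these and $K'=K\triangle S$, then there are at most $t$ $K'$-hexagons through $e$.
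\end{enumerate}
For fixed $F$ and $e$, the map $(K,S)\mapsto(K\triangle S,S)$ is injective, so $\cP$ is $(D,t/s)$-light. It is therefore enough to choose $s$ and $t$, with $t/s\leq\gamma$, so that $(K,F)\sim M(n,D,\eps)$ lies in $\cP$ with high probability.

Write $F=K\cup X$ and $B=F\setminus K$, and let $\delta_\pm=(1\pm\eps)\eps d$. Each degree in $B$ is binomial with parameters $d$ and $\eps$, so by Chernoff's bound we may assume that all of them lie in $[\delta_-,\delta_+]$. For any $K'\in\cK_D(F)$, the graph $B'=F\setminus K'$ has the same degrees as $B$. We write the hexagons through $e=uv\in K$ as $uyy'z'zv$. With $K'$ as in \ref{prop:B2}, the conditions on these six distinct vertices are
\begin{align*}
uy,\,y'z',\,zv\in B\quad&\text{and}\quad yy',\,z'z\in K&&\text{for a $K$-hexagon,}\\
uy,\,y'z',\,zv\in K'\quad&\text{and}\quad yy',\,z'z\in B'&&\text{for a $K'$-hexagon.}
\end{align*}
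All the error terms below are deterministic, and do not depend on $e$ or $K'$.

\medskip\noindent\textbf{a) $\alpha=0$.}
For \ref{prop:B1}, choose distinct $y\in N_B(u)$ and $z\in N_B(v)$, in at least $\delta_-(\delta_--1)$ ways. Then choose an ordered edge $y'z'$ of $B$ with $y'\in N_K(y)\setminus\{u,v,z\}$ and $z'\in N_K(z)\setminus\{u,v,y\}$. At most $d+4$ vertices are forbidden for each of $y'$ and $z'$, so there are at least $n\delta_--2(d+4)\delta_+$ choices. Thus we can take $s=(1-o(1))\delta_-^3n$. A $K'$-hexagon through $e$ is determined by the ordered edges $yy'$ and $z'z$ of $B'$, so we can take $t=(\delta_+n)^2$. As $D=(1-o(1))n$,
\[
\frac ts=(1+o(1))\frac{(1+\eps)^2}{(1-\eps)^3}\cdot\frac{D}{\eps d}\leq\gamma.
\]

\medskip\noindent\textbf{b) $0<\alpha<1$.}
We first show that, with high probability, all $U,V\subset[n]$ satisfy
\begin{equation}\label{eq:quasi}
e_K(U,V)=(1-\alpha)|U||V|+o(n^2)\qquad\text{and}\qquad e_B(U,V)=\eps\alpha|U||V|+o(n^2).
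\end{equation}
If $K$ is drawn from $G(n,D/(n-1))$ instead, then the means of these $2\cdot4^n$ variables are as in \eqref{eq:quasi}. Each pair of vertices affects each variable by at most $2$, so by McDiarmid's inequality a deviation of $n^{1.6}$ has probability at most $2\exp(-n^{1.2})$. By Lemma~\ref{lem:regular}, conditioning on $K$ being $D$-regular increases this probability by a factor of at most $n^{2n}$. A union bound now gives \eqref{eq:quasi}.

Assume that \eqref{eq:quasi} holds. Only $O(n^3)$ sequences $uyy'z'zv$ repeat a vertex, while $D$ and $\delta_\pm$ are linear in $n$. The number of $K$-hexagons through $e$ is therefore at least
\[
\sum_{y\in N_B(u)}\,\sum_{z\in N_B(v)}e_B(N_K(y),N_K(z))-O(n^3)\geq(1-o(1))\,\delta_-^2\cdot\eps\alpha D^2=:s.
\]
Since $K'$ differs from $K$ in only six edges, the number of $K'$-hexagons through $e$ is at most
\[
\sum_{y\in N_{K'}(u)}\,\sum_{z\in N_{K'}(v)}e_{K'}(N_{B'}(y),N_{B'}(z))\leq(1+o(1))\,D^2\cdot(1-\alpha)\delta_+^2=:t.
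\]
As $D/d\to(1-\alpha)/\alpha$,
\[
\frac ts=(1+o(1))\frac{(1+\eps)^2}{(1-\eps)^2}\cdot\frac{D}{\eps d}\leq\gamma.
\]

\medskip\noindent\textbf{c) $\alpha=1$.}
Here $D=o(n)$. A $K'$-hexagon through $e$ is determined by $y\in N_{K'}(u)$, $z\in N_{K'}(v)$ and the ordered edge $y'z'$ of $K'$, so we can take $t=D^3n$.

For \ref{prop:B1}, condition on $K$ and fix $e=uv\in K$. There are $D^2n^2$ sequences $uyy'z'zv$ with $yy',z'z\in K$. Of these, $O(D^2n)$ repeat a vertex, and at most $3D^3n$ have one of $uy$, $y'z'$ and $zv$ in $K$. Each of the others is a $K$-hexagon with probability $\eps^3$, so the number $Y$ of $K$-hexagons through $e$ has mean $(1-o(1))\eps^3D^2n^2$. Changing whether one pair belongs to $X$ alters $Y$ by at most $D^2n$ if the pair meets $\{u,v\}$, and by at most $2D^2$ otherwise. The squares of these bounds sum to $O(D^4n^3)$. By McDiarmid's inequality, $Y\geq s:=\eps^3D^2n^2/2$ with probability $1-\exp(-\Omega(n))$. A union bound over $e\in K$ shows that \ref{prop:B1} holds with high probability, and $t/s=2D/(\eps^3n)\leq1\leq\gamma$.
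\end{proof}

\end{document}
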